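\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bJ}{\bar{J}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title[The completely bounded approximation property of Hecke algebras]{Bruhat projections, affine subsystems and the completely bounded approximation property of Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every Coxeter system of finite rank and every Hecke tuple $q$, the Hecke von Neumann algebra $\cN_q(W)$ has the weak-$\ast$ completely bounded approximation property, and the reduced Hecke C$^\ast$-algebra has the completely bounded approximation property. This answers a question of Borst, Caspers and Wasilewski.

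We first show that the projection onto any lower set of the Bruhat order is completely bounded. From this we obtain a uniformly bounded semi-group of Fourier multipliers for each subsystem of indefinite type. Affine subsystems can destroy the approximation property of groups acting on buildings. We treat them with maps that are not Fourier multipliers.
\end{abstract}

\maketitle

\section{Introduction}

Fej\'er's theorem recovers a continuous function on the circle from finitely many Fourier coefficients at a time, by maps of uniformly bounded norm. Haagerup \cite{Ha} found such a summation method for free groups. Its abstract form is the completely bounded approximation property (CBAP) of a C$^\ast$-algebra, or the weak-$\ast$ version (W$^\ast$CBAP) for a von Neumann algebra. The W$^\ast$CBAP is a basic hypothesis in deformation-rigidity theory. For example, together with the Akemann-Ostrand property AO$^+$ it implies strong solidity \cite{Is}.

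Let $(W,S)$ be a Coxeter system with $S$ finite. A \emph{Hecke tuple} $q=(q_s)_{s\in S}$ consists of positive numbers that agree on conjugate generators. The Hecke algebra $\mathbb C_q[W]$ is a deformation of the group algebra, with completions $C^\ast_{r,q}(W)$ and $\cN_q(W)$. The W$^\ast$CBAP of $\cN_q(W)$ is known for $q=1$ \cite{Fe,Ja} and for right-angled systems \cite{Cas} (see also \cite{Bo}). It also holds in spherical and affine type, where $C^\ast_{r,q}(W)$ is nuclear \cite{CKL}. Borst, Caspers and Wasilewski ask whether it holds in general \cite[Problem 9.1]{BCW}. We show that it does.

\begin{theorem}\label{Thm=Main}
Let $(W,S)$ be a Coxeter system of finite rank and let $q$ be a Hecke tuple. Then $C^\ast_{r,q}(W)$ has the CBAP and $\cN_q(W)$ has the W$^\ast$CBAP.
\end{theorem}

The same problem in \cite{BCW} also asks about the Haagerup property. We do not settle that question.

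When $q$ is the thickness of a building with a Weyl-transitive group $G$, the algebra $\cN_q(W)$ is a corner of the von Neumann algebra of $G$, and one could try to use Herz-Schur multipliers of $G$. This cannot prove Theorem \ref{Thm=Main}. For most $q$ there is no building, and when there is one, $G$ need not be weakly amenable. Already $SL_3(\mathbb F_q((t)))$, of type $\widetilde A_2$, fails even the Haagerup-Kraus approximation property \cite{LS}.

Our proof has three parts. The first provides many completely bounded maps.

\begin{theorem}\label{Thm=Bruhat}
If $Y\subseteq W$ is a lower set for the Bruhat order, then the orthogonal projection onto the span of $\{T_w: w\in Y\}$ is completely bounded on $C^\ast_{r,q}(W)$.
\end{theorem}

The second part concerns a connected subset $J\subseteq S$ that is neither spherical nor affine. Let $c$ be a Coxeter element of $W_J$. In place of the word length we use
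\begin{equation}\label{Eqn=ell}
\ell_J(w)=\max\{n\ge0: c^n\le w\}+\max\{n\ge 0:c^{-n}\le w\},\qquad w\in W.
\end{equation}

\begin{theorem}\label{Thm=Semigroup}
The multipliers $T_w\mapsto r^{\ell_J(w)}T_w$, $\frac12\le r<1$, have uniformly bounded cb-norms. The projection onto $\{\ell_J\le n\}$ has cb-norm $O(n+1)$.
\end{theorem}

Theorem \ref{Thm=Semigroup} reduces the problem to products of boundedly many generators and elements of affine subgroups. In the third part we apply finite rank approximations of the affine Hecke algebras to each affine piece of such a word. The norm of the resulting map depends on the number of pieces. Averaging over many widely separated scales removes this dependence.

We record two consequences. By \cite{BCW}, the hypothesis of the first one holds whenever the Coxeter diagram has no cyclic parity path.

\begin{corollary}[Application A]\label{Cor=A}
If every $s\in S$ has finite centralizer in $W$, then $\cN_q(W)$ is strongly solid for every Hecke tuple $q$.
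\end{corollary}

\begin{corollary}[Application B]\label{Cor=B}
Let a locally compact group $G$ act properly, continuously and Weyl-transitively on a locally finite building of finite rank, with chamber stabilizer $B$. Then the von Neumann algebra generated by $G$ on $\ell_2(G/B)$ has the W$^\ast$CBAP.
\end{corollary}

Several ideas come from earlier work. Deducing a uniform bound from the level sets of a Gromov product is the method used for trees and hyperbolic groups in \cite{BP,HSS,Oz}. The splitting into creation, annihilation and diagonal parts in Proposition \ref{Prop=OnePiece} follows \cite{Ha,RX}. Lemmas \ref{Lem=Roots} and \ref{Lem=Meet} are close to results on walls in \cite{Cap,CH}, and Lemma \ref{Lem=Order} is an exact form of the Behrstock inequality (see \cite{BBF}). Lemma \ref{Lem=Lists} adapts the classical description of languages that are closed under subwords.

\vspace{0.3cm}
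\noindent{\bf Structure of the paper.} Section \ref{Sect=Prelim} fixes notation. Section \ref{Sect=Large} shows that a large element of a parabolic subgroup blocks cancellation. Theorem \ref{Thm=Bruhat} is proved in Section \ref{Sect=Bruhat} and Theorem \ref{Thm=Semigroup} in Section \ref{Sect=Indefinite}. Section \ref{Sect=Affine} treats affine subsystems, and Section \ref{Sect=Proof} completes the proofs. Section \ref{Sect=Problems} states two open problems.

\section{Preliminaries}\label{Sect=Prelim}

The letter $C$ denotes a constant that may change from line to line. It depends only on $(W,S,q)$ and on data that have explicitly been fixed.

\subsection{Approximation properties}
A C$^\ast$-algebra has the CBAP if the identity is a point-norm limit of finite rank maps with uniformly bounded cb-norms. A von Neumann algebra has the W$^\ast$CBAP if the same holds with normal maps and point-$\sigma$-weak convergence.

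\subsection{Coxeter groups}
We refer to \cite{AB,BB,Da}. A dot, as in $w=u\cdot v$, always asserts that the lengths add. Then $u$ is a \emph{prefix} of $w$, and we write $u\preceq w$. Every non-empty family has a meet $\wedge$ for $\preceq$, and the sets $\{x: g\preceq x\}$ are convex in the Cayley graph.

The Bruhat order is denoted by $\le$. The Demazure product $u\ast v$ is defined by $[e,u][e,v]=[e,u\ast v]$. Every $w\le u\ast v$ can be written as $u'\cdot v'$ with $u'\le u$ and $v'\le v$.

For $K\subseteq S$ we call $v$ \emph{left $K$-reduced} if it is the shortest element of $W_Kv$. Right $K$-reduced elements are defined likewise. Each $w$ is uniquely $a\cdot v$ with $a\in W_K$ and $v$ left $K$-reduced; we call $a$ the \emph{$K$-prefix} of $w$. The map $w\mapsto v$ preserves the Bruhat order. So for left $K$-reduced $v_0$, the condition $w\ge v_0$ depends only on $W_Kw$.

\subsection{Roots}
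Let $\Delta$ be the root system of the geometric representation, with simple roots $\alpha_s$, bilinear form $(\cdot,\cdot)$ and parabolic subsystems $\Delta_K$. The set $I(x)=\{\beta>0:x^{-1}\beta<0\}$ consists of the roots crossed by a reduced word for $x$. We have $|u^{-1}v|=|I(u)\triangle I(v)|$, and $u\preceq v$ if and only if $I(u)\subseteq I(v)$. A positive root $\beta$ \emph{dominates} $\gamma$ if every $I(x)$ containing $\beta$ contains $\gamma$. We use the following facts from \cite{BH,Br,NR}; see also \cite[Chapter 4]{BB}.
\begin{enumerate}[(R1)]
\item One of two positive roots $\beta,\gamma$ dominates the other if and only if $(\beta,\gamma)\ge1$. Two roots in the same set $I(x)$ satisfy $(\beta,\gamma)>-1$.
\item Inner products of roots take finitely many values in $(-1,1)$. Only finitely many positive roots dominate no other root.
\item Non-zero coefficients of positive roots are at least $1$. Only finitely many positive roots have height below a given bound.
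\item Sets of roots with pairwise inner products in $(-1,1)$ have bounded cardinality.
\end{enumerate}

Let $J\subseteq S$ be connected in the Coxeter diagram, with $W_J$ infinite. Let $J^\perp$ be the set of generators outside $J$ that commute with $J$, and put $\bJ=J\cup J^\perp$. By the Perron-Frobenius theorem there is a vector $\delta_J$, with support $J$ and positive coefficients, for which the numbers $(\delta_J,\alpha_t)$, $t\in J$, are all zero or all negative. We call $J$ \emph{affine} or \emph{indefinite} accordingly. In both cases $(\delta_J,\alpha_t)\le0$ for all $t\in S$, with strict inequality if $t\notin\bJ$. If $J$ is affine, then its proper subsets generate finite groups and $\Delta_J$ lies within bounded distance of $\mathbb R\delta_J$.

\subsection{Lower sets}
Lower sets always refer to the Bruhat order. By Higman's lemma \cite{Hi} they satisfy the descending chain condition, and the complement of a lower set has finitely many minimal elements. A set is \emph{constructible} if it is a finite Boolean combination of lower sets. Equivalently, for some $r$, membership of $w$ depends only on which elements of length at most $r$ lie below $w$.

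For a list $\bK=(K_1,\dots,K_n)$ of subsets of $S$ put $W_\bK=W_{K_1}\cdots W_{K_n}$. This is a directed lower set, and its elements have the form $w_1\cdot\ldots\cdot w_n$ with $w_i\in W_{K_i}$. The \emph{weight} of $\bK$ records the number of entries of cardinality $|S|,|S|-1,\dots,1$. Weights are well-ordered lexicographically.

\begin{lemma}\label{Lem=Lists}
A lower set $Y\subsetneq W_\bK$ is a finite union of sets $W_{\bK'}$ with $\bK'$ of smaller weight. Every lower set is a finite union of sets $W_\bK$ whose entries are singletons, affine or indefinite.
\end{lemma}
\begin{proof}
Pick $a_1\cdots a_n\in W_\bK\setminus Y$ with $a_i\in W_{K_i}$. If $w_1\cdot\ldots\cdot w_n\in Y$, then $w_i\not\ge a_i$ for some $i$. If $s_1\cdots s_l$ is a reduced word for $a_i$, this gives
\[
w_i\in W_{K_i\setminus s_1}W_{s_1}W_{K_i\setminus s_2}\cdots W_{s_{l-1}}W_{K_i\setminus s_l}.
\]
So $Y$ is covered by finitely many lists of smaller weight. Intersect $Y$ with each of them and use induction. For the second claim start from $\bK=(S)$, split entries into components, and write finite components as products of singletons.
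\end{proof}

\subsection{Hecke algebras}
The $\ast$-algebra $\cH=\mathbb C_q[W]$ has a basis $T_w$ with $T_w^\ast=T_{w^{-1}}$ and
\[
T_wT_s=T_{ws}\quad (ws>w),\qquad T_wT_s=T_{ws}+p_sT_w\quad(ws<w),\qquad p_s=\frac{q_s-1}{\sqrt{q_s}}.
\]
This basis is orthonormal for the canonical trace. The algebra $\cH$ acts by left multiplication on its completion $L_2$, which defines $C^\ast_{r,q}(W)$ and $\cN_q(W)$. All cb-norms refer to this representation. The structure constants
\[
\mu(x,w,y)=\langle T_xT_w,T_y\rangle=\langle T_w,T_x^\ast T_y\rangle=\langle T_x,T_yT_w^\ast\rangle
\]
are real. If $T_w$ occurs in $T_uT_v$, then $w\le u\ast v$.

For $Z\subseteq W$ let $\cH_Z$ be the span of $\{T_w:w\in Z\}$, and let $E_Z:\cH\to\cH_Z$ be the orthogonal projection. We write $P_Z$ for this projection when it is multiplied with operators on $L_2$. For $Z=W_K$ we write $\cH_K$ and $E_K$; the latter is a conditional expectation. The $L_2$-adjoint of a map $\Phi$ is denoted by $\Phi^\dagger$.

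\section{Large elements of parabolic subgroups}\label{Sect=Large}

\subsection{Roots with bounded inner products}
For $\lambda\ge1$ let $\Sigma_\lambda$ be the set of positive roots $\beta$ with $(\beta,\alpha_t)\le\lambda$ for all $t\in S$.

\begin{lemma}\label{Lem=Roots}
Fix $\lambda\geq 1$.
\begin{enumerate}
\item All but finitely many roots in $\Sigma_\lambda$ have affine support.
\item Every $u\in W$ can be written as $a\cdot u'$, where $a\in W_K$, all components of $K$ are affine, and $I(u)\setminus I(a)$ contains at most $C$ roots of $\Sigma_\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $\beta_n=\sum_t x_n(t)\alpha_t$ are distinct roots in $\Sigma_\lambda$ with a common support $J$ that is not affine. Put $y_n(t)=(\beta_n,\alpha_t)$. The heights $h_n$ tend to infinity, and we may assume that $\beta_n/h_n\to\delta$. Then $(\delta,\delta)=0$ and $(\delta,\alpha_t)\le0$ for all $t$. Hence $(\delta,\alpha_t)=0$ on the support $D$ of $\delta$. As $J$ is connected and not affine, the set $D'$ of neighbours of $D$ in $J\setminus D$ is non-empty. Put $l_n=\sum_{t\in D'}x_n(t)\ge1$.

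We estimate $1=\sum_tx_n(t)y_n(t)$. For $t\in D'$ and large $n$ we have $y_n(t)\le-\epsilon h_n$, with $\epsilon>0$ fixed. So $D'$ contributes at most $-\epsilon h_nl_n$. Next, $(\delta,\beta_n)\in[-Cl_n,0]$ and $y_n\le\lambda$, whence $|y_n|\le Cl_n$ on $D$. So $D$ contributes $h_n(\delta,\beta_n)+o(h_n)l_n\le o(h_n)l_n$. The other generators contribute at most $o(h_n)$. The sum is therefore eventually negative, a contradiction.

(2) Let $J_1\ne J_2$ be affine with $J_2\not\subseteq J_1^\perp$. Then $(\delta_{J_1},\delta_{J_2})<0$, so sufficiently high roots of $\Delta_{J_1}$ and $\Delta_{J_2}$ have inner product below $-1$. By (R1), the affine sets $J$ with $|I(u)\cap\Delta_J|>C$ are pairwise disjoint and commute. Let $K$ be their union, let $a$ be the $K$-prefix of $u$, and apply (1).
\end{proof}

\subsection{Size functions}
Recall the definition \eqref{Eqn=ell}.

\begin{lemma}\label{Lem=Size}
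Let $J$ be indefinite.
\begin{enumerate}
\item The function $\ell_J$ is Bruhat increasing and invariant under inversion. It vanishes on $W_K$ if $J\not\subseteq K$, and
\[
\ell_J(u)+\ell_J(v)\le\ell_J(u\ast v)\le\ell_J(u)+\ell_J(v)+C.
\]
\item There is a finite partition of $W$ such that $\ell_J(u^{-1}\ast w\ast v)-\ell_J(u)-\ell_J(v)$ depends only on $w$ and on the classes of $u$ and $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|c^n|=n|J|$ by \cite{Sp}. The element $c$ is a rank one isometry of the Davis complex of $W_J$ \cite[Section 4]{CF}. Its axis is therefore contracting \cite[Theorem 5.4]{BF}, and hence Morse \cite{Su}. So every prefix of a positive power of $c$ has the form $c^id$ with $i\geq 0$ and $|d|\le C$. These elements $d$ cross finitely many walls in total. Those walls that are crossed by the bi-infinite reduced word $\cdots ccc\cdots$ are crossed in a bounded part of it. Thus every prefix $b$ of a positive power of $c$ satisfies
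\begin{equation}\label{Eqn=Morse}
c^i\preceq b\preceq c^{i+C}\qquad\text{for some }i\ge0 .
\end{equation}

Put $\nu(w)=\max\{n:c^n\le w\}$, so that $\ell_J(w)=\nu(w)+\nu(w^{-1})$. Clearly $\nu(u\ast v)\ge\nu(u)+\nu(v)$. If $c^n\le u\ast v$, write $c^n=b\cdot b'$ with $b\le u$ and $b'\le v$. Then \eqref{Eqn=Morse} gives $\nu(u)\ge i$ and $\nu(v)\ge n-i-C$. This proves the inequalities in (1). The rest of (1) is immediate.

Let $n=\nu(u)+j$ with $j\ge0$. If $i+C\le\nu(u)$, we may replace $b$ by $c^{\nu(u)}$. So $c^n\le u\ast v$ if and only if there is $d$ with $|d|\le C$, $c^{\nu(u)}d\le u$ and $d^{-1}c^j\le v$. Hence $\nu(u\ast v)-\nu(u)$ depends only on $v$ and on finitely many data about $u$. This and its mirror image give (2).
\end{proof}

If $J$ is affine, put $\ell_J(ab)=|a|$ for $a\in W_J$ and $b\in W_{J^\perp}$. In both cases $\ell_J$ is defined on $W_{\bJ}$, depends there only on the $W_J$-component, and is subadditive up to a constant. By Lemma \ref{Lem=Lists}, a lower subset of $W_J$ is proper if and only if $\ell_J$ is bounded on it. In particular, products of proper lower subsets of $W_J$ are proper.

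\subsection{Reduced products}
Fix $J$, affine or indefinite.

\begin{proposition}\label{Prop=Rigid}
There is $R_J$ with the following property. If $g$ is right $\bJ$-reduced, $v$ is left $\bJ$-reduced, and $n\in W_{\bJ}$ satisfies $\ell_J(n)>R_J$, then $gnv=g\cdot n\cdot v$.
\end{proposition}
\begin{proof}
Write $n=ab$ with $a\in W_J$ and $b\in W_{J^\perp}$. Suppose that $\beta\in I(g^{-1})\cap I(nv)$. We must bound $\ell_J(a)$. We have $\beta\notin\Delta_{\bJ}$ and $n^{-1}\beta\in I(v)$. Write $\beta=u^{-1}\beta_0$ with $u\in W_J$ and $\beta_0$ of least height in $W_J\beta$. Then $(\beta_0,\alpha_t)\le0$ for all $t\in J$. Since $(\beta_0,\delta_J)<0$, some $t\in J$ has $(\beta_0,\alpha_t)\le-\epsilon$, where $\epsilon\in(0,1]$ is a constant given by (R2).

Let $\gamma\in I(u)$, and suppose that $-(\gamma,\beta_0)\ge1$. The positive root $\gamma'=-u^{-1}\gamma\in\Delta_J$ then has $(\gamma',\beta)\ge1$. Roots in $\Delta_J$ dominate only roots in $\Delta_J$, so $\beta$ dominates $\gamma'$. Then $\gamma'\in I(g^{-1})$, which is impossible. Hence every root in $I(u)$ has $\alpha_t$-coefficient at most $1/\epsilon$. The same argument applies to $n^{-1}\beta=(ua)^{-1}b^{-1}\beta_0\in I(v)$, and gives the same conclusion for $ua$. It now suffices to bound $\ell_J(u)$ for every $u\in W_J$ with this property.

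If $J$ is affine, only finitely many roots qualify, so $|u|$ is bounded. If $J$ is indefinite, write $u=u_0\cdot u_1$, where $u_0$ is the $(J\setminus t)$-prefix. Each $\gamma\in I(u_1)$ still has $\alpha_t$-coefficient at most $1/\epsilon$, so $(\gamma,\alpha_t)\le1/\epsilon$. For $s\ne t$ we have $\alpha_s\notin I(u_1)$, so $(\gamma,\alpha_s)<1$. Thus $I(u_1)\subseteq\Sigma_{1/\epsilon}$, and Lemmas \ref{Lem=Roots}(2) and \ref{Lem=Size} bound $\ell_J(u)$.
\end{proof}

We enlarge $R_J$ so that it also bounds $\ell_J$ on $W_K$ for all $K\subsetneq J$.

\begin{definition}
An element $n\in W_{\bJ}$ is \emph{large} if $\ell_J(n)>R_J$. A \emph{factorization} of $w$ is an expression $w=g\cdot n\cdot v$ as in Proposition \ref{Prop=Rigid}. We call $g$ its \emph{head}, $v$ its \emph{tail} and $\ell_J(n)$ its \emph{size}.
\end{definition}

A factorization of $w$ is determined by its head, and also by its tail. If $w=u\cdot m\cdot u'$ with $m$ large, then $w$ has a factorization of size at least $\ell_J(m)$, with head in $uW_{\bJ}$ and tail in $W_{\bJ}u'$.

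\begin{lemma}\label{Lem=Order}
There is $R_J'\ge R_J$ with the following property. Let $g\cdot n\cdot v=g'\cdot n'\cdot v'$ be distinct factorizations of size greater than $R'_J$. After interchanging them if necessary,
\[
g'=g\cdot m\cdot d,\qquad v=d\cdot m'\cdot v'.
\]
Here $d\ne e$ is $\bJ$-reduced on both sides, and $m,m'\in W_{\bJ}$ are large with $\ell_J(m)\ge\ell_J(n)-C$ and $\ell_J(m')\ge\ell_J(n')-C$.
\end{lemma}
In this situation we call the second factorization the \emph{later} one.
\begin{proof}
Write $g^{-1}g'=n_1dn_2$ with $n_i\in W_{\bJ}$ and $d\ne e$ shortest in its double coset. Put $K=\bJ\cap d^{-1}\bJ d$. Then $J\not\subseteq K$, since $|dad^{-1}|=|a|+2|d|$ for large $a\in W_J$. So any $n_0\in W_{\bJ}$ is $k\cdot m'$ with $k\in W_K$, with $m'$ left $K$-reduced, and with $\ell_J(m')\ge\ell_J(n_0)-C_0$ for a constant $C_0$.

Suppose that $m'$ is large and that $v_0$ is left $\bJ$-reduced. We claim that $d\cdot m'\cdot v_0$ is the shortest element of $W_{\bJ}dn_0v_0$. For $s\in\bJ$, Deodhar's lemma says that either $sd$ is right $\bJ$-reduced, or $sd=ds'$ with $s'\in K$. In both cases Proposition \ref{Prop=Rigid} shows that $s$ lengthens $dm'v_0$. This proves the claim. It also holds for $d^{-1}$, and in mirror image.

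If $\ell_J(n_1)>R_J+C_0$, the claim gives $g'\in gW_{\bJ}d$. Then $v\in W_{\bJ}dn'v'$, and so $v=d\cdot m'\cdot v'$. It follows that $g'\in gndW_{\bJ}$, and so $g'=g\cdot m\cdot d$. The claim also gives the bounds on $m$ and $m'$.

Otherwise $\ell_J(n_1^{-1}n)\ge\ell_J(n)-C$. Since $v'\in W_{\bJ}d^{-1}(n_1^{-1}n)v$, we get $v'=d^{-1}\cdot m'\cdot v$ once $R'_J$ is large. Then $g\in g'n'd^{-1}W_{\bJ}$, and so $g=g'\cdot m\cdot d^{-1}$.
\end{proof}

\section{Projections onto Bruhat lower sets}\label{Sect=Bruhat}

\subsection{Tame kernels}
For a kernel $k:W\times W\to\cH$ and $z\in\cH$, define a matrix $\Psi_k(z)$ by
\[
\langle\Psi_k(z)T_y^\ast,T_x^\ast\rangle=\langle z,k(x,y)\rangle.
\]
If $k(x,y)=\Phi^\dagger(T_x^\ast T_y)$, then $\Psi_k(z)$ is the operator $\Phi(z)$. We write $k_Z(x,y)=E_Z(T_x^\ast T_y)$.

\begin{definition}
A kernel is \emph{tame with constant $C$} if
\[
k(x,y)=\sum_i a_i(x)b_i(y)\,T_{g_i^{-1}x}^\ast\,h_i\,T_{g_i'^{-1}y},
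\]
where $g_i,g_i'\in W$ and $h_i\in\cH$ with $\|h_i\|\le C$. The real functions $a_i,b_i$ must be bounded by $C$ and supported on $\{x:g_i\preceq x\}$ and $\{y:g_i'\preceq y\}$ respectively. At each point at most $C$ of them may be non-zero.
\end{definition}

\begin{lemma}\label{Lem=Tame}
Let $k$ be tame with constant $C$ and let $U\subseteq W$ be closed under prefixes. Then $\|P_U\Psi_k(z)\|\le C^4\|P_Uz\|$ for every matrix $z$ over $\cH$. In particular, $\Psi_k$ is completely bounded.
\end{lemma}
\begin{proof}
Put $XT_x^\ast=\sum_ia_i(x)e_i\otimes T_{x^{-1}g_i}$, and define $X'$ likewise from $b_i$ and $g_i'$. Both operators have orthogonal columns, so their norms are at most $C^{3/2}$. We have $\Psi_k(z)=X^\ast(1\otimes z)DX'$, where $D$ is right multiplication by $h_i^\ast$ on the $i$-th summand. Since $x^{-1}g_i\preceq x^{-1}$ whenever $a_i(x)\neq 0$, we have $P_UX^\ast=P_UX^\ast(1\otimes P_U)$.
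\end{proof}

Tameness is preserved by finite sums and by multiplication with bounded real functions of $x$ or of $y$. It is also preserved by \emph{extension}: if we choose decompositions $x=x_0\cdot x'$ and $y=y_0\cdot y'$ for all $x$ and $y$, then $T_{x'}^\ast k(x_0,y_0)T_{y'}$ is tame whenever $k$ is. Finally, suppose that a tame kernel maps $W_K\times W_K$ into $\cH_K$. Applying $E_K$ shows that its restriction has a representation with $g_i,g_i'\in W_K$ and $h_i\in\cH_K$.

\begin{lemma}\label{Lem=Slide}
For each $f\in W$ there is $r$ with the following property. If $gu=g\cdot u$, $uf=u\cdot f$ and $T_x$ occurs in $T_{gu}T_f$, then $x=g'\cdot u'$ and $uf=du'$, with $|g^{-1}g'|\le r$ and $|d|\le r$. In particular $T_{uf}=hT_{u'}$, where $h$ is a product of at most $r$ elements $T_s^{\pm1}$.
\end{lemma}
\begin{proof}
We use induction on $|f|$. Let $f=f_0\cdot s$, and let $x_0=g'\cdot u'$ occur in $T_{gu}T_{f_0}$, with $uf_0=du'$. If $x_0s>x_0$, then $x=g'\cdot u's$ and we are done. Otherwise $x\in\{x_0,x_0s\}$. Put $t=u'su'^{-1}$, so that $uf=d\,u's=dt\,u'$. It suffices to bound $|t|$ and to decompose $x_0s$.

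If $u's<u'$, then $-u'\alpha_s\in I(d^{-1})$ because $du's>du'$. So $|t|\le2|d|$, and $x_0s=g'\cdot u's$. If $u's>u'$, then $u'\alpha_s\in I(g'^{-1})\cap I(u's)$. Any other root that it dominates would lie in $I(g'^{-1})\cap I(u')=\emptyset$. So $|t|\le C$ by (R2), and $x_0s=g't\cdot u'$.
\end{proof}

\subsection{Constructible sets}
The next theorem implies Theorem \ref{Thm=Bruhat}.

\begin{theorem}\label{Thm=Tame}
The kernel $k_Z$ is tame for every constructible set $Z$.
\end{theorem}
\begin{proof}
For a single point, $k_{\{f\}}(x,y)=\mu(x,f,y)T_f$ is tame: take as indices the pairs $(g_i,g'_i)$ with $\mu(g_i,f,g'_i)\ne0$, and let $a_i,b_i$ be supported at $g_i,g'_i$. This covers finite sets.

We treat the constructible subsets of $Y=W_\bK$ by induction on the weight of $\bK$. Call a constructible set \emph{light} if it is covered by finitely many lists of smaller weight. Light sets have tame kernels by induction. If $Z\subseteq Y$ is constructible, then $Z$ or $Y\setminus Z$ lies in a proper lower subset of $Y$, because $Y$ is directed. That set is light by Lemma \ref{Lem=Lists}. So it suffices to treat $k_Y$, and we may assume that $Y$ is infinite and not light.

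Then all entries of $\bK$ are singletons, affine or indefinite. Let $J$ be the first entry that is not a singleton. The preceding entries multiply to an interval $[e,f\cdot n]$, with $f$ right $\bJ$-reduced and $n\in W_{\bJ}$. We absorb the $W_J$-component of $n$ into $W_J$ and move the other component past it. Thus we may assume that
\[
Y=[e,f]\,W_J\,Y',
\]
where the initial singletons spell $f$ and $Y'$ is the product of the entries after $J$.

\smallskip
\noindent\emph{Step 1: the generic part of $Y$.}
The left $J$-reduced elements are cofinal in $Y'$. Otherwise we could replace $Y'$ by a proper lower subset, and $Y$ would be light. The set $K=\{t\in J:tY'\subseteq Y'\}$ is not all of $J$, since otherwise $Y=[e,f]Y'$ would be light. Choose a left $J$-reduced $v_0\in Y'$ and put
\[
V=\{v\in Y': v\text{ is left }J\text{-reduced and }v\ge v_0\}.
\]
For $v_0$ large enough, the following two statements hold.
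\begin{enumerate}[(a)]
\item For $v\in V$ we have $\{a\in W_J:av\in Y'\}=W_K$.
\item The set $\{b\in W_{J^\perp}:bv\in Y'\}$ is the same for all $v$ that are shortest in a coset $W_{\bJ}v'$ with $v'\in V$.
\end{enumerate}
For (a), choose for each $t\in J\setminus K$ an element $y_t\in Y'$ with $ty_t\notin Y'$, and take $v_0$ above all of them. For (b), these are lower sets that decrease as $v$ increases through a directed set, so they stabilize.

Let $U$ be a proper lower subset of $W_J$ with $UW_K=U$ that contains all $a$ with $\ell_J(a)\le R'_J$. By (a),
\[
W_JV=W_JY'\cap\{w\ge v_0\},\qquad UV=UY'\cap\{w\ge v_0\}.
\]
So $UV$ is light and $(W_J\setminus U)V$ is a difference of lower sets. If $Z=Y_1\setminus Y_2$ is such a difference and $sz>z$ for all $z\in Z$, then $sZ=W_sY_1\setminus(Y_1\cup W_sY_2)$ is one too. By Proposition \ref{Prop=Rigid}, the set
\[
Z_U=f\cdot(W_J\setminus U)V
\]
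is therefore constructible. An element of $Y\setminus Z_U$ has the form $f'av$, where $f'\leq f$, $a\in W_J$ and $v\in Y'$, and where $f'<f$, or $a\in U$, or $v\not\ge v_0$. So $Y\setminus Z_U$ is light, and $k_Y-k_{Z_U}$ is tame.

Fix one such set $U_0$, and put $U_1=U_0U_0$, $U_2=U_1U_0^{-1}$ and $U_3=U_2U_0$. We will divide the rows $x$ into two classes. It suffices to show that $k_{Z_{U_1}}$ is tame on the first class and $k_{Z_{U_3}}$ on the second.

\smallskip
\noindent\emph{Step 2: for each $y$ there is at most one right $\bJ$-reduced $g$ with $g^{-1}y\in(W_J\setminus U_0)V$.}
Two such elements give two factorizations of $y$. Let $v$ and $v'$ be their tails, the second being later. By Lemma \ref{Lem=Order}, $v\ge tv'$ for all $t\in J$. There is $b\in W_{J^\perp}$ with $bv'\in V$, and $bv\in Y'$ by (b). Thus $tbv'\in Y'$ for all $t\in J$. This contradicts (a).

\smallskip
\noindent\emph{Step 3: splitting the kernel.}
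Expand $T_xT_f=\sum_{\tilde x}\mu(x,f,\tilde x)T_{\tilde x}$; the number of terms is bounded. Write $\tilde x=g\cdot x_2\cdot x_1$ with $g$ right $\bJ$-reduced, $x_1\in W_J$ and $x_2\in W_{J^\perp}$. Then
\[
k_{Z_U}(x,y)=\sum_{\tilde x}\mu(x,f,\tilde x)\,T_f\,E_{(W_J\setminus U)V}\Big(T_{x_1}^\ast k_{U_0V}(gx_2,y)+T_{x_1}^\ast k_{(W_J\setminus U_0)V}(gx_2,y)\Big).
\]

Consider the first summand. If $x_1$ is large, then $T_{\tilde x}T_f^\ast=T_{\tilde xf^{-1}}$ by Proposition \ref{Prop=Rigid}. So $x=\tilde x\cdot f^{-1}$ and $\mu(x,f,\tilde x)=1$. In particular, this happens for at most one $\tilde x$. Put $x$ in the first class if some $\tilde x$ has $x_1^{-1}\notin U_2$. For that $\tilde x$, the space $T_{x_1}^\ast\cH_{U_0}$ is orthogonal to $\cH_{U_1}$. For every other $\tilde x$ it is contained in $\cH_{U_1}$. So for $U=U_1$ the first summand contributes
\[
T_{x_1f^{-1}}^\ast\,k_{U_0V}(gx_2,y),
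\]
which is an extension of a tame kernel. For $x$ in the second class we always have $T_{x_1}^\ast\cH_{U_0}\subseteq\cH_{U_3}$. So for $U=U_3$ the first summand contributes $0$.

\smallskip
\noindent\emph{Step 4: the second summand is tame for every $U$.}
By Proposition \ref{Prop=Rigid}, the term belonging to $\tilde x$ vanishes unless $y=g\cdot y_1y_2\cdot v$ with $y_1\in W_J\setminus U_0$, $y_2\in W_{J^\perp}$ and $v$ left $\bJ$-reduced. In that case it equals
\begin{equation}\label{Eqn=Large}
\mu(x,f,\tilde x)\,T_f\,k_{W_J\setminus U}(x_1,y_1)\,k_{V(v)}(x_2,y_2)\,T_v,\qquad V(v)=\{b\in W_{J^\perp}:bv\in V\}.
\end{equation}
A non-zero term requires $V(v)\ne\emptyset$. The argument of Step 2 used only this property of the tails, so $y$ determines $g$.

The short elements below $b\cdot v$ are determined by those below $b$ and those below $v$. Since $W_JV$ is constructible, the sets $V(v)$ are constructible and finite in number. They lie in $Y'$, so they are light. The set $U$ is light too. Thus the product of the two kernels in \eqref{Eqn=Large} is one of finitely many tame kernels on $W_{\bJ}=W_J\times W_{J^\perp}$. We split the columns $y$ accordingly.

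A term of this kernel has the form $T_u^\ast h_iT_{u'}$, where $x_1x_2=g_i\cdot u$ and $y_1y_2=g_i'\cdot u'$. In \eqref{Eqn=Large} it becomes $T_{uf^{-1}}^\ast h_iT_{u'v}$. Here $y=gg_i'\cdot u'v$. Moreover, $T_x$ occurs in $T_{gg_iu}T_{f^{-1}}$. By Lemma \ref{Lem=Slide}, $T_{uf^{-1}}=hT_{g''^{-1}x}$, where $h$ lies in a fixed finite set and $g''\preceq x$ is within bounded distance of $gg_i$. Use $(g,i,g'',h)$ as the new index. Each $x$ and each $y$ is involved in boundedly many indices, so the kernel is tame.
\end{proof}

\section{Semi-groups associated with indefinite subsystems}\label{Sect=Indefinite}

Fix an indefinite set $J$ and write $\psi=\ell_J$. We use Lemma \ref{Lem=Size}(1) without comment.

\subsection{The geometry of $\psi$}
Let $\beta$ be a positive root. If $(\beta,\alpha_t)>1$, then $\beta$ dominates $\alpha_t$, and $t\beta$ is a positive root of smaller height. Repeating this step, we choose an expression $\beta=g_\beta\beta_0$ with $\beta_0\in\Sigma_1$ such that
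\begin{equation}\label{Eqn=Forced}
\beta\in I(x)\quad\Longrightarrow\quad g_\beta\preceq x.
\end{equation}
We call $\psi(g_\beta)$ the \emph{level} of $\beta$. By \eqref{Eqn=Forced}, $u\wedge v=e$ implies $I(u)\cap I(v)\subseteq\Sigma_1$.

\begin{lemma}\label{Lem=Thin}
For all $u,v\in W$ we have $\psi(u^{-1}v)\ge\psi(u)+\psi(v)-2\psi(u\wedge v)-C$.
\end{lemma}
\begin{proof}
We may assume that $u\wedge v=e$. We use induction on $|S|$. Suppose first that $|I(u)\cap I(v)|\le C_0$, for a constant $C_0$ chosen below. Then a chain of at most $2C_0$ Bruhat covers leads from $u^{-1}v$ to $u^{-1}\ast v$. A cover has the form $w\cdot w'<w\cdot s\cdot w'$, so it changes $\psi$ by at most $C$. The inequality follows.

Otherwise, by Lemma \ref{Lem=Roots}(1), there is an affine set $K$ for which the $K$-prefixes $a$ of $u$ and $b$ of $v$ are long. An alcove far from the fundamental simplex lies far beyond one of the walls of that simplex. Since $a\wedge b=e$, the alcove $b$ lies on the other side of this wall. So $|a^{-1}b|>R_K$ if $C_0$ is large enough. Write $u=a\cdot a'\cdot u'$ and $v=b\cdot b'\cdot v'$, with $a',b'\in W_{K^\perp}$ and $u',v'$ left $\bar K$-reduced. Proposition \ref{Prop=Rigid} gives
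\[
u^{-1}v=u'^{-1}\cdot a^{-1}b\cdot a'^{-1}b'\cdot v'.
\]
We have $a'\wedge b'=e$, so $\psi(a'^{-1}b')\ge\psi(a')+\psi(b')-C$. This holds by induction if $J\subseteq K^\perp$, and trivially otherwise. As $\psi(a)=\psi(b)=0$, the result follows.
\end{proof}

\begin{lemma}\label{Lem=Meet}
For a non-empty family of prefixes $g_i$ of one element $x$, we have
\[
\psi(\textstyle\bigwedge_ig_i)\ge\min_i\psi(g_i)-C,\qquad\psi(\bigvee_ig_i)\le\max_i\psi(g_i)+C.
\]
\end{lemma}
\begin{proof}
The map $g\mapsto x^{-1}g$ is an order-reversing bijection from the prefixes of $x$ to those of $x^{-1}$. So the first inequality implies the second. Let $m$ be the meet. For each $s$ with $ms>m$, choose a member of the family that does not have $ms$ as a prefix. These at most $|S|$ members already have meet $m$. So it suffices to treat two prefixes $g,h$, and we may assume that $g\wedge h=e$. We suppose that $\psi(g)$ and $\psi(h)$ both exceed a large constant and derive a contradiction.

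By Lemma \ref{Lem=Roots}(2), some reduced word for $g$ has a segment that crosses no root of $\Sigma_1$ and has $\psi>0$. This segment uses every letter of $J$. Let it start at $p\preceq g$, and let $A\subseteq I(g)\setminus I(h)$ be the set of roots it crosses. Then $p\delta_J$ lies in the span of $A$. Put $f(\gamma)=(\gamma,p\delta_J)$. By (R1), $|(\gamma,\alpha)|<1$ for all $\gamma\in I(h)\setminus I(g)$ and $\alpha\in A$. Choosing a basis inside $A$ and using (R2), we see that $f$ takes at most $C$ values on $I(h)\setminus I(g)$.

We claim that each non-zero value is taken at most $C$ times there. Otherwise (R1) and (R4) give $\gamma_0\ne\gamma_1$ with $\lambda=(\gamma_0,\gamma_1)\ge1$ and $f(\gamma_0)=f(\gamma_1)\ne0$. The recursion $\gamma_{n+1}+\gamma_{n-1}=2\lambda\gamma_n$, $n\in\mathbb Z$, defines roots whose half-spaces form a strictly nested bi-infinite sequence. Hence $p^{-1}\gamma_n$ is positive for some $n$ and negative for others. So $f(\gamma_n)$ takes a value $\le0$ and a value $\ge0$. But the recursion forces every $f(\gamma_n)$ to have the strict sign of $f(\gamma_0)$. This proves the claim.

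By the claim and Lemma \ref{Lem=Roots}(2), some reduced word for $h$ has a segment that uses every letter of $J$ and crosses only roots with $f=0$. If it starts at $p'$, then $(p'\delta_J,p\delta_J)=0$. However, $u\delta_J-\delta_J$ has non-negative coefficients for all $u\in W$, so $(u\delta_J,\delta_J)\le(\delta_J,\delta_J)<0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{Lem=Closure}
For $x\in W$ and $L\ge0$ there is $x_1\preceq x$ with $\psi(x_1)\le L+C$ such that $I(x_1)$ contains every root of $I(x)$ of level at most $L$.
\end{lemma}
\begin{proof}
Let $\beta=g_\beta\beta_0$ be such a root, and let $j$ be a minimal prefix of $x$ with $\beta\in I(j)$. Then $j$ has a single right descent $s$, and $\beta=-j\alpha_s$. Let $z$ be the product of $g_\beta$ and the reflection in $\beta_0$. Then $\beta\in I(z)$, and $\psi(z)\le L+C$ by Lemma \ref{Lem=Roots}(1). As $\alpha_s\notin I(j^{-1}z)$, we have $j^{-1}\wedge j^{-1}z=e$. Lemma \ref{Lem=Thin} gives $\psi(j)\le\psi(z)+C$. Let $x_1$ be the join of these prefixes $j$, and apply Lemma \ref{Lem=Meet}.
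\end{proof}

\begin{lemma}\label{Lem=Gallery}
There is $C_1$ with the following property. Suppose that $x^{-1}y\le w$ and $\psi(w)\le\psi(x)+\psi(y)-k$. Then $x$ and $y$ have a common prefix $p$ with $\psi(p)\ge k/2-C_1$ and
\[
\mu(x,w,y)=\mu(g^{-1}x,w,g^{-1}y)\qquad\text{for all }g\preceq p.
\]
\end{lemma}
\begin{proof}
Fix a reduced word $s_1\cdots s_n$ for $w$. Consider all sequences $x=z_0,\dots,z_n=y$ with $z_i\in\{z_{i-1},z_{i-1}s_i\}$. Let $\mathcal Z$ consist of $x$, $y$ and all elements $z_{i-1}$ and $z_{i-1}s_i$ arising from them. For $z\in\mathcal Z$ there is $i$ with $x^{-1}z\le s_1\cdots s_i$ and $z^{-1}y\le s_i\cdots s_n$. So $\psi(x^{-1}z)+\psi(z^{-1}y)\le\psi(w)+C$. Together with $\psi(y)\le\psi(z)+\psi(z^{-1}y)+C$, this gives
\[
\psi(x)+\psi(z)-\psi(x^{-1}z)\ge k-C.
\]
By Lemma \ref{Lem=Thin}, $\psi(x\wedge z)\ge k/2-C$. By Lemma \ref{Lem=Meet}, $p=\bigwedge\mathcal Z$ has $\psi(p)\ge k/2-C_1$.

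The number $\mu(x,w,y)$ is a sum over the sequences above. The weight of a sequence depends only on which steps are stationary and on the signs of $|z_{i-1}s_i|-|z_{i-1}|$. Removing a common prefix of $\mathcal Z$ changes neither.
\end{proof}

\subsection{The uniform estimate}
For $k\in\mathbb Z$ put
\[
\Theta_k(x,y)=E_{\{\psi\le\psi(x)+\psi(y)-k\}}(T_x^\ast T_y).
\]

\begin{proposition}\label{Prop=Theta}
The kernels $\Theta_k$ are tame, with a constant independent of $k$.
\end{proposition}
\begin{proof}
\emph{Step 1: each $\Theta_k$ is tame.}
Fix $L$ large compared with $k$. For each $x$ take $x_1$ from Lemma \ref{Lem=Closure}, and lengthen it until $\psi(x_1)\ge L$ or $x_1=x$. We still have $\psi(x_1)\le L+C$. Write $x=x_1\cdot x'$ and $y=y_1\cdot y'$. Consider the lower set
\[
\Omega=\{w:\psi(x'^{-1}\ast w\ast y')\le\psi(x)+\psi(y)-k\}.
\]
By Lemma \ref{Lem=Size}(2), $\Omega$ depends only on the classes of $x$ and $y$ in a finite partition of $W$. We claim that $\Theta_k(x,y)=T_{x'}^\ast k_\Omega(x_1,y_1)T_{y'}$. Theorem \ref{Thm=Tame} then finishes this step.

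Let $T_w$ occur in $T_{x_1}^\ast T_{y_1}$. If $w\in\Omega$, then $\Theta_k$ retains all of $T_{x'}^\ast T_wT_{y'}$. If $w\notin\Omega$, it suffices to show that the product $x'^{-1}wy'$ is reduced. In this case $\psi(w)\ge\psi(x_1)+\psi(y_1)-k-C$. Apply Lemma \ref{Lem=Gallery} to the triple $(x_1^{-1},y_1,w)$. It gives a common prefix $p$ of $x_1^{-1}$ and $w$ with $\psi(p)\ge\psi(x_1)-k/2-C$. Hence $\psi(x_1p)\le k/2+C$.

Let $z\succeq p$, and suppose that $\gamma\in I(x')\cap I(z)$. Then $\beta=x_1\gamma$ lies in $I(x)\setminus I(x_1)$, so its level exceeds $L$. It also lies in $I(x_1z)$. By \eqref{Eqn=Forced} and Lemma \ref{Lem=Meet}, $g=g_\beta\wedge x_1$ is a prefix of $x_1$ and of $x_1z$, and $\psi(g)\ge L-C$. The element $x_1p$ lies on a geodesic from $x_1$ to $x_1z$, so $g\preceq x_1p$ by convexity. For large $L$ this is impossible.

Thus $x'^{-1}z$ is reduced for every $z\succeq p$. The mirror argument shows that $wy'$ is reduced. Taking $z=wy'$ proves the claim.

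\smallskip
\noindent\emph{Step 2: uniformity.}
For $k\le-C$ we have $\Theta_k(x,y)=T_x^\ast T_y$. So we only need to consider large $k$. By Lemma \ref{Lem=Gallery}, the rows with $\psi(x)<k/2-C_1$ vanish. For any other $x$, let $p(x)$ be the meet of all prefixes of $x$ with $\psi\ge k/2-C_1$. By Lemma \ref{Lem=Meet}, $|\psi(p(x))-k/2|\le C$. By Lemma \ref{Lem=Closure}, $I(p(x))$ contains a root of level at least $k/2-C_2$, for a constant $C_2$.

Let $\mathcal B$ be the set of roots of level at least $k/2-C_2$ that dominate no other such root. We can choose $\beta(x)\in\mathcal B\cap I(p(x))$. Then $g_{\beta(x)}\preceq p(x)$, so $|\psi(g_{\beta(x)})-k/2|\le C$. The prefix $p$ of Lemma \ref{Lem=Gallery} always satisfies $p(x)\preceq p$, and both structure constants in that lemma vanish if $x^{-1}y\not\le w$. Hence
\[
\Theta_k(x,y)=\sum_{\beta\in\mathcal B}1_{\beta(x)=\beta}\,1_{\beta\in I(y)}\,\Theta_j(g_\beta^{-1}x,g_\beta^{-1}y),
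\]
where $j=k-(\psi(x)-\psi(g_\beta^{-1}x))-(\psi(y)-\psi(g_\beta^{-1}y))$. In the non-zero terms each bracket is within $C$ of $k/2$, so $|j|\le C$. By (R1) and (R4), $I(y)$ contains at most $C$ roots of $\mathcal B$. Split the sum according to the values of the two brackets and apply Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=Semigroup}]
Let $f:\mathbb Z\to\mathbb R$ be $f(i)=r^i$ or $f(i)=1_{i\le n}$. Then
\[
f(\psi)(T_x^\ast T_y)=\sum_{k\in\mathbb Z}\big(f(i+j)-f(i+j+1)\big)\Theta_k(x,y),
\]
where $i=\psi(x)-\lfloor k/2\rfloor$ and $j=\psi(y)-\lceil k/2\rceil$. By Lemma \ref{Lem=Gallery}, only terms with $i,j\ge-C$ contribute. Let $\Gamma$ be the Hankel matrix $(f(i+j)-f(i+j+1))_{i,j\ge-C}$.

If $\Gamma$ is replaced by a rank one matrix $(\xi_i\eta_j)$, the resulting map is $z\mapsto\sum_kD_k\Psi_{\Theta_k}(z)D_k'$. Here $D_k$ and $D'_k$ are diagonal, with $\sum_k|D_k|^2\le\|\xi\|^2$ and $\sum_k|D'_k|^2\le\|\eta\|^2$. By Proposition \ref{Prop=Theta}, the cb-norm of $f(\psi)$ is therefore at most $C\|\Gamma\|_1$. For $f(i)=r^i$ we have $\|\Gamma\|_1=(1-r)\sum_{i\ge-C}r^{2i}\le r^{-2C}$. For $f=1_{\le n}$ the matrix is a single antidiagonal, and $\|\Gamma\|_1\le n+2C+1$.
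\end{proof}

\section{Affine subsystems}\label{Sect=Affine}

Call a lower set \emph{flat} if it contains no $W_K$ with $K$ indefinite. By Lemmas \ref{Lem=Lists} and \ref{Lem=Size}, this means that it is a finite union of sets $W_\bK$ whose entries are singletons or affine. Products of flat sets are flat. We fix an affine set $J$ and a flat set $Y=Y^{-1}$. Factorizations refer to $J$, and we write $\ell=\ell_J$. Our aim is the following theorem, in which the bound does not depend on $Y$.

\begin{theorem}\label{Thm=Affine}
For every finite set $F\subseteq Y$ there are a lower set $Y'=Y'^{-1}\subseteq Y$ with $W_J\not\subseteq Y'$ and a map $\Phi:\cH_Y\to\cH_{Y'}$ such that
\[
\|\Phi\|_{cb}\le2+10\cdot4^{|J|},\qquad\Phi^\dagger(\cH_{Y'})\subseteq\cH_Y,\qquad\Phi T_w=\Phi^\dagger T_w=T_w\quad(w\in F).
\]
\end{theorem}

\subsection{Approximating the affine Hecke algebra}
Call a map \emph{finite} if its matrix in the basis $T_w$ has finitely many non-zero entries.

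\begin{lemma}\label{Lem=Local}
For $R>0$ and $K',K\subsetneq J$ there is a finite $\cH_{K'}$-$\cH_K$ bimodule map $\phi:\cH_J\to\cH_J$, with cb-norm and $L_2$-norm at most $5$, such that $\phi T_a=\phi^\dagger T_a=T_a$ for $|a|\le R$.
\end{lemma}
\begin{proof}
Below, $a$ runs over the elements of length at most $R$. The algebra $C^\ast_{r,q}(W_J)$ is nuclear \cite{CKL}. Factor its identity approximately through a matrix algebra. Approximate the first map by one built from finitely many vectors in $\cH_J$, and the second by one with range in $\cH_J$. For given $\epsilon>0$ we obtain a finite map $\phi'$ with $\|\phi'\|_{cb}\le2$ and $\|\phi'T_a-T_a\|\le\epsilon$.

As $\cN_q(W_J)$ is hyperfinite, for $\eta>0$ it has a finite dimensional subalgebra $D$ that contains the $T_a$ up to $\eta$ in $L_2$. By Kaplansky's theorem we can approximate the inclusion of $D$ in $L_2$ by a completely positive contraction $\iota:D\to\cH_J$. For a close enough approximation, the finite map $\phi''=\iota\iota^\dagger$ has cb-norm and $L_2$-norm at most $2$, and $d_a=\phi''T_a-T_a$ satisfies $\|d_a\|_2\le2\eta$.

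Put $h=(1+\epsilon^{-2}\sum_ad_ad_a^\ast)^{-1}$. Then $\|hd_a\|\le\epsilon$, and $\|1-h\|_2\to0$ as $\eta\to0$. The map $\phi_0(z)=h\phi''(z)+(1-h)\phi'(z)$ has cb-norm at most $4$, and $\|\phi_0T_a-T_a\|\le2\epsilon$. Since $\phi'$ is finite and fixed, for small $\eta$ the $L_2$-norm of $\phi_0$ is at most $3$ and $\|\phi_0^\dagger T_a-T_a\|_2\le\epsilon$. Replace $h$ by a norm-close element of $\cH_J$, so that $\phi_0$ is finite.

Let $E$ be the projection onto the span of the $T_a$. The map $\phi=E+(1-E)\phi_0(1-E)$ differs from $\phi_0$ by $(1-\phi_0)E+E(1-\phi_0)(1-E)$, which is $O_R(\epsilon)$ in both norms. So for small $\epsilon$ it has all the required properties except bimodularity. Finally, average $z\mapsto u^\ast\phi(uzv)v^\ast$ over the compact unitary groups of $\cH_{K'}$ and $\cH_K$. This lowers $R$ by at most a constant.
\end{proof}

\subsection{Factorizations of flat words}
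Let $\sigma(w)$ be the maximum of $R_J$ and the sizes of the factorizations of $w$.

\begin{lemma}\label{Lem=Triangle}
Let $T_w$ occur in $T_x^\ast T_y$, and let $w=g\cdot n\cdot v$ be a factorization of size greater than $\rho_1+\rho_2$, where $\rho_i\ge R_J$. Then $x$ has a factorization with tail $g^{-1}$ and size greater than $\rho_1$, or $y$ has one with tail $v$ and size greater than $\rho_2$. Each of $\sigma(x),\sigma(w),\sigma(y)$ is at most the sum of the other two.
\end{lemma}
\begin{proof}
We have $\langle T_xT_gT_n,T_yT_v^\ast\rangle\ne0$. So there are a right $\bJ$-reduced $h$ and $m,m'\in W_{\bJ}$ such that $T_{hm}$ occurs in $T_xT_g$, $T_{hm'}$ occurs in $T_yT_v^\ast$, and $T_{m'}$ occurs in $T_mT_n$. Then $\ell(n)\le\ell(m)+\ell(m')$. If $\ell(m)>\rho_1$, then $T_x$ occurs in $T_{hm}T_g^\ast=T_{h\cdot m\cdot g^{-1}}$. If $\ell(m')>\rho_2$, then likewise $y=h\cdot m'\cdot v$. The last statement follows from the symmetry of $\mu$.
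\end{proof}

\begin{lemma}\label{Lem=Count}
Let $w=w_1\cdot\ldots\cdot w_k$ with $w_i\in W_{K_i}$, where each $K_i$ is a singleton or affine. Every factorization of $w$ of size greater than $Ck$ has its head in $w_1\cdots w_iW_{\bJ}$ for some $i\ge1$.
\end{lemma}
\begin{proof}
Let $g$ be the head. Some $w_i$ crosses more than $C$ roots of $g\Delta_J$. Put $u=w_1\cdots w_i$, and let $d$ be shortest in $W_{K_i}u^{-1}gW_J$. The group $W_{K_i}\cap dW_Jd^{-1}$ contains more than $C$ reflections, and it equals $W_{K_i\cap dJd^{-1}}$ \cite[Lemma 2.25]{AB}. For $C$ large it is infinite, so $dJd^{-1}=K_i$. Write $d=d_0\cdot b$ with $d_0$ right $\bJ$-reduced and $b\in W_{J^\perp}$. Conjugation by $d_0$ preserves lengths on $W_J$, so $d_0=e$ by Proposition \ref{Prop=Rigid}. Hence $K_i=J$ and $u^{-1}g\in W_{\bJ}$.
\end{proof}

\begin{lemma}\label{Lem=Strata}
The left $\bJ$-reduced elements of $Y$ can be partitioned into finitely many classes $V$, each with a label $K\subsetneq J$, such that:
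\begin{enumerate}
\item the sets $W_{\bJ}V$ and $W_{K\cup J^\perp}V$ are constructible;
\item no element of $W$ has two factorizations of size greater than $R'_J$ with tails in $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove this for all flat sets, using the descending chain condition. We may assume that the left $\bJ$-reduced elements are cofinal in $Y$. Write $Y$ as an irredundant finite union of sets $W_\bK$, and let $Y_0$ be one of them. As $Y_0$ is directed and not covered by the others, the left $\bJ$-reduced elements are cofinal in $Y_0$.

We claim that $K=\{t\in J:tY_0\subseteq Y_0\}$ is not all of $J$. Otherwise, take a shortest list $(K_1,\dots,K_k)$ of singletons and affine sets representing $Y_0$. Let $v\in Y_0$ be left $\bJ$-reduced, and apply Lemma \ref{Lem=Count} to $a\cdot v\in Y_0$ with $a\in W_J$ long. It gives $v\in W_{K_2}\cdots W_{K_k}$. By cofinality, this shorter list represents $Y_0$, a contradiction.

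Choose a left $\bJ$-reduced $v_0\in Y_0$ outside the other members of the union. Let $V$ consist of the left $\bJ$-reduced $v\in Y_0$ with $v\ge v_0$. As in the proof of Theorem \ref{Thm=Tame}, we take $v_0$ so large that $\{a\in W_J:av\in Y_0\}=W_K$ for all $v\in V$. Then
\[
W_{\bJ}V=W_{\bJ}Y_0\cap\{w\ge v_0\},\qquad W_{K\cup J^\perp}V=W_{J^\perp}Y_0\cap\{w\ge v_0\},
\]
which proves (1). Two tails as in (2) would satisfy $v\ge tv'$ for all $t\in J$ by Lemma \ref{Lem=Order}. This contradicts $K\ne J$. The remaining reduced elements are those of the smaller lower set $\{w\in Y:w\not\ge v_0\}$.
\end{proof}

\subsection{Acting on one affine piece}
Fix this partition. For $R$ large, choose maps $\phi_{K',K}$ as in Lemma \ref{Lem=Local}. For left $\bJ$-reduced $u,v$ put
\[
z_{u,v}=E_{\bJ}(T_uzT_v^\ast)\in\cH_{\bJ}=\cH_J\otimes\cH_{J^\perp}.
\]
The matrix $[z_{u,v}]$ represents $z$ in the decomposition $L_2=\bigoplus_vT_v^\ast\overline{\cH_{\bJ}}$, so its norm is $\|z\|$. For classes $V',V$ with labels $K',K$, put $\theta=1-\phi_{K',K}$ and
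\[
\Lambda_{V',V}(z)=\sum_{u\in V',\,v\in V}T_u^\ast(\theta\otimes\id)(z_{u,v})T_v.
\]
If $w$ has a factorization $u^{-1}\cdot n\cdot v$ of size greater than $R$ with $u\in V'$ and $v\in V$, then it is unique, and $\Lambda_{V',V}T_w=T_u^\ast(\theta\otimes\id)(T_n)T_v$. Otherwise $\Lambda_{V',V}T_w=0$. The adjoint has the same form, with $\theta^\dagger$ in place of $\theta$.

\begin{proposition}\label{Prop=OnePiece}
The cb-norm of $\Lambda_{V',V}$ is bounded independently of $R$, for $R$ large.
\end{proposition}
\begin{proof}
All estimates below hold for matrices $z$ over $\cH$. Consider the finite lower set $D=W_K\{a\in W_J:|a|\le R_J'\}$. Let $U$ be the set of elements whose $J$-prefix lies in $D$, and put $P=P_U$. The set $U$ is closed under prefixes, and $P$ commutes with $\cH_{K\cup J^\perp}$. Define $P'$ in the same way from $K'$. Put $y_{u,v}=(\theta\otimes\id)(z_{u,v})$. For large $R$ we have $P'y_{u,v}P=0$, and hence
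\[
y_{u,v}=P'^\perp y_{u,v}P^\perp+y_{u,v}P+P'y_{u,v}.
\]

\emph{The diagonal part.} The rows $(T_u^\ast P'^\perp)_{u\in V'}$ and $(T_v^\ast P^\perp)_{v\in V}$ are partial isometries, by Proposition \ref{Prop=Rigid} and Lemma \ref{Lem=Strata}(2). So the first term contributes at most $\|[y_{u,v}]\|\le6\|z\|$.

\emph{The creation part.} Let $a$ run over the right $K$-reduced elements of $W_J$ with $|a|>R$, and put $Z=W_{K\cup J^\perp}V$. Since $\theta$ is a right $\cH_K$-module map,
\[
y_{u,v}=\sum_a\theta(T_a)E_{K\cup J^\perp}(T_a^\ast T_uzT_v^\ast).
\]
Summing over $v$ gives
\[
\sum_{u,v}T_u^\ast y_{u,v}PT_v=\sum_{u,a}\big(T_u^\ast\theta(T_a)P\big)\big(PE_Z(T_a^\ast T_uz)\big).
\]
The vectors $T_u^\ast T_{a'}T_x$ are orthonormal, where $u\in V'$, $a'\in W_J$ with $|a'|>R_J'$, and $x$ is left $J$-reduced. So on the span of the $T_dT_x$, for a fixed $d\in D$, the row $(T_u^\ast\theta(T_a))_{u,a}$ has norm at most $6\|T_d\|$. Hence the row $(T_u^\ast\theta(T_a)P)_{u,a}$ has norm at most $C$. The same holds for $(T_u^\ast T_aP)_{u,a}$. By Theorem \ref{Thm=Tame} and Lemma \ref{Lem=Tame}, the column satisfies
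\[
\big\|\big(PE_Z(T_a^\ast T_uz)\big)_{u,a}\big\|\le C\big\|\big(PT_a^\ast T_uz\big)_{u,a}\big\|\le C\|z\|.
\]

\emph{The annihilation part} is the adjoint of a creation part for $z^\ast$, with $V$ and $V'$ interchanged.
\end{proof}

\subsection{Acting on all affine pieces}
Let $\Phi_R=\prod_{V',V}(1-\Lambda_{V',V})$, in any fixed order. For left $\bJ$-reduced $u,v\in Y$, let $\phi_{u,v}=\phi_{K',K}$, where $K',K$ are the labels of their classes. If $u$ or $v$ lies outside $Y$, put $\phi_{u,v}=\id$.

\begin{lemma}\label{Lem=Product}
For $R$ large enough the following hold.
\begin{enumerate}
\item $\|\Phi_R\|_{cb}\le C_Y$, with $C_Y$ independent of $R$.
\item $\Phi_R$ and $\Phi_R^\dagger$ commute with $E_Y$, and they fix $T_w$ if $\sigma(w)\le R$.
\item There is $R^+>R$ such that $\Phi_R^\dagger T_w=0$ for all $w\in Y$ with $\sigma(w)>R^+$.
\item If $u,v$ are left $\bJ$-reduced and $\sigma(u),\sigma(v)\le R/3$, then
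\[
\Phi_R^\dagger(T_u^\ast hT_v)=T_u^\ast(\phi_{u,v}^\dagger\otimes\id)(h)T_v,\qquad h\in\cH_{\bJ}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from Proposition \ref{Prop=OnePiece}.

Each $\Lambda_{V',V}$, and its adjoint, replaces the $W_J$-component of one factorization by other elements of $W_J$. Both the old and the new components have length greater than $R$. Proper lower subsets of $W_J$ are finite. So for fixed $r$ and large $R$, such a replacement does not change which elements of length at most $r$ lie below the word. It therefore respects any given constructible set. This gives (2).

For (3), take a factorization of $w\in Y$ of size greater than $R^+$. The inverse of its head and its tail lie in classes $V'$ and $V$. A factor belonging to another pair of classes modifies a different factorization. Use the notation of Lemma \ref{Lem=Order}, and suppose that the modified factorization is the earlier one; the other case is its mirror image. A modified word has the form $g\cdot\tilde n\cdot d\cdot m'\cdot v'$. It has a factorization with tail $v'$, with size at least $\ell(n')-C$, and with head in $g\tilde ndW_{\bJ}$. We have $gnd\in V'^{-1}W_{\bJ}$, and this set is constructible. So also $g\tilde nd\in V'^{-1}W_{\bJ}$.

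Thus the chosen factorization keeps its pair of classes, and loses at most $C$ in size at each factor. Since $\phi_{K',K}$ is finite, the factor $1-\Lambda_{V',V}^\dagger$ kills all resulting words if $R^+$ is large enough.

For (4), let $h=T_n$. If $\ell(n)\le R/3$, all words in $T_u^\ast T_nT_v$ have $\sigma\le R$ by Lemma \ref{Lem=Triangle}, and $\phi_{u,v}^\dagger\otimes\id$ fixes $T_n$. Otherwise the product is the single word $u^{-1}\cdot n\cdot v$. By Lemma \ref{Lem=Order} its other factorizations have size at most $R/3+C\le R$. So on $T_u^\ast\cH_{\bJ}T_v$ every factor is the identity, except the one belonging to the classes of $u$ and $v$. That factor acts as stated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=Affine}]
Put $\rho=R/3$ and $\rho'=R^++\rho+C$, with $C$ from Lemma \ref{Lem=Order}. Call $x\in W$ \emph{good} if it has no factorization with size in $(\rho,\rho']$ and tail in $YY$. Let $Q_R$ be the projection onto the span of the $T_x^\ast$ with $x$ good. We first show that for matrices $z$ over $\cH_Y$,
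\begin{equation}\label{Eqn=Good}
\|Q_R\Phi_R(z)Q_R\|\le(1+10\cdot4^{|J|})\|z\|.
\end{equation}
The entries of this operator are $\langle z,\Phi_R^\dagger(T_x^\ast T_y)\rangle$, with $x$ and $y$ good. Call $x$ \emph{active} if it has a factorization with size greater than $\rho$ and tail in $Y$.

If neither $x$ nor $y$ is active, then every $w\in Y$ occurring in $T_x^\ast T_y$ has $\sigma(w)\le2\rho$ by Lemma \ref{Lem=Triangle}. So this block of $\Phi_R(z)$ is a block of $z$.

Now let $x$ be active. Let $x=g\cdot n\cdot u$ be the latest of its factorizations of size greater than $\rho$. Then $u\in Y$ and $\sigma(u)\le\rho$, and $\ell(n)>\rho'$ because $x$ is good. Expand $T_g^\ast T_y$ in terms $T_{n'}T_v$, with $n'\in W_{\bJ}$ and $v$ left $\bJ$-reduced. Such a term contributes a multiple of $\xi=T_u^\ast T_n^\ast T_{n'}T_v$ to $T_x^\ast T_y$.

If $\ell(n')\le\rho$, all words in $\xi$ have $\sigma>\rho'-\rho\geq R^+$, so $E_Y\Phi_R^\dagger\xi=0$. If $\ell(n')>\rho$, then $y=g\cdot n'\cdot v$ and the coefficient is $1$. Suppose in this case that $E_Y\xi\ne0$. Then $v\le u\ast w$ for some $w\in Y$, so $v\in YY$. As $y$ is good, any later factorization of $y$ of size greater than $\rho$ has size greater than $\rho'$. If there is one, Lemmas \ref{Lem=Order} and \ref{Lem=Triangle} show that all words in $\xi$ have $\sigma>\rho'-C-\rho=R^+$. Then again $E_Y\Phi_R^\dagger\xi=0$.

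So the entry vanishes unless the latest factorization of $y$ of size greater than $\rho$ is $g\cdot n'\cdot v$, with the same head $g$. In that case $\sigma(v)\le\rho$, and by Lemma \ref{Lem=Product}(4) the entry equals
\[
\big\langle(\phi_{u,v}\otimes\id)(z_{u,v}),T_n^\ast T_{n'}\big\rangle.
\]
Split the rows and the columns into at most $2^{|J|}$ parts each, according to the labels of $u$ and $v$, with one part for elements outside $Y$. On each block $\phi_{u,v}$ is a fixed map $\phi$. The block is a direct sum over $g$ of compressions of $[(\phi\otimes\id)(z_{u,v})]$, so its norm is at most $5\|z\|$. Hence the active rows contribute at most $5\cdot4^{|J|}\|z\|$. The active columns are handled in the same way. This proves \eqref{Eqn=Good}.

Next, there is $N$ such that every $x$ has at most $N$ factorizations with tail in $YY$ and size greater than $N$. Indeed, by Lemma \ref{Lem=Order} all but the earliest of them give distinct factorizations of the tail of the earliest. That tail lies in the flat set $YY$, so Lemma \ref{Lem=Count} applies.

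Choose large $R_1<\dots<R_L$ for which the intervals $(\rho,\rho']$ are disjoint and lie above $N$. Then $\sum_lQ_{R_l}^\perp\le N$. Let $\Phi$ be the restriction of $\frac1L\sum_l\Phi_{R_l}$ to $\cH_Y$. Write
\[
\Phi_{R}(z)=Q_R\Phi_R(z)Q_R+Q_R^\perp\Phi_R(z)+Q_R\Phi_R(z)Q_R^\perp.
\]
By \eqref{Eqn=Good}, Lemma \ref{Lem=Product}(1) and the Cauchy-Schwarz inequality,
\[
\|\Phi\|_{cb}\le1+10\cdot4^{|J|}+2C_Y\sqrt{N/L}.
\]
For large $L$ this is the required bound. Taking $R_1\ge\max_{w\in F}\sigma(w)$ ensures that $\Phi$ and $\Phi^\dagger$ fix $T_w$ for $w\in F$.

By Lemma \ref{Lem=Product}(2) and (3), the range of $\Phi$ is supported on a set $\{w\in Y:\sigma(w)\le R'\}$. Let $Y'$ be the lower set that it generates. When these words are written in the lists covering $Y$, the factors from the entries equal to $J$ have length at most $R'$. So $Y'$ is covered by finitely many lists of singletons and affine sets other than $J$. Each of these meets $W_J$ in a finite set, so $W_J\not\subseteq Y'$.
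\end{proof}

\section{Proof of the main theorem and applications}\label{Sect=Proof}

\begin{proof}[Proof of Theorem \ref{Thm=Main}]
Fix a finite set $F\subseteq W$ and $r\in[\frac12,1)$. By Theorem \ref{Thm=Semigroup}, for each indefinite $J$ the multipliers $r^{\ell_J}1_{\{\ell_J\le n\}}$ converge to $r^{\ell_J}$ in cb-norm as $n\to\infty$. So for large $n$ the multiplier
\[
m=\prod_{J\text{ indefinite}}r^{\ell_J}1_{\{\ell_J\le n\}}
\]
has cb-norm bounded independently of $r$ and $F$. Its support $Y_0$ is a symmetric flat lower set, which contains $F$ if $n$ is large.

Let $J_1,\dots,J_k$ be the affine subsets of $S$. Apply Theorem \ref{Thm=Affine} successively to obtain maps $\Phi_i:\cH_{Y_{i-1}}\to\cH_{Y_i}$ with $W_{J_i}\not\subseteq Y_i$. The lower set $Y_k$ contains no infinite standard parabolic subgroup, so it is finite by Lemma \ref{Lem=Lists}. Hence $\Phi=\Phi_k\cdots\Phi_1m$ is a finite map. Its cb-norm is bounded in terms of $(W,S,q)$ alone, and $\Phi T_w=\Phi^\dagger T_w=m(w)T_w$ for $w\in F$.

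Being finite, $\Phi$ extends to a normal finite rank map on $\cN_q(W)$. By Kaplansky's theorem the extension has the same cb-norm. Let $F$ increase to $W$ and let $r\to1$. Then $\Phi\to\id$ pointwise in norm on $\cH$, hence on $C^\ast_{r,q}(W)$. Also $\Phi^\dagger\to\id$ pointwise on $\cH$, which is dense in the predual of $\cN_q(W)$. So $\Phi\to\id$ point-$\sigma$-weakly on $\cN_q(W)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor=A}]
The hypothesis means that $(W,S)$ is small at infinity \cite[Theorem 0.3]{Kl}. Then $\cN_q(W)$ satisfies AO$^+$ by \cite[Theorem 0.7]{Kl}; see also \cite[Section 8]{BCW}. By \cite[Theorem A]{Is}, AO$^+$ and the W$^\ast$CBAP imply strong solidity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor=B}]
The commutant of $G$ on $\ell_2(G/B)$ is $\cN_q(W)^{\mathrm{op}}$, where $q_s+1$ is the number of chambers in an $s$-panel. So the algebra generated by $G$ is a corner of $\cN_q(W)\overline\otimes B(\ell_2)$. The W$^\ast$CBAP passes to such corners.
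\end{proof}

\section{Open problems}\label{Sect=Problems}

\begin{problem}
Does every $\cN_q(W)$ have the Haagerup property? This is the remaining part of \cite[Problem 9.1]{BCW}. Our construction does not give completely positive maps. For groups acting on buildings of compact hyperbolic type, both property (T) and the Haagerup property occur, depending on the thickness \cite{CLT}.
\end{problem}

\begin{problem}
Our bound depends on $(W,S,q)$. Can the maps in Theorem \ref{Thm=Main} be chosen completely contractive? A bound independent of $(W,S,q)$ would extend the theorem to Coxeter systems of infinite rank.
\end{problem}

\end{document}
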